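# A short proof of Wade's rigidity theorem for outer automorphisms of right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wade reduced finiteness of homomorphisms into $\mathrm{Out}(A_\Gamma)$ to the same question for $\mathrm{SL}_m(\mathbb Z)$ and $\mathrm{Out}(F_N)$, and deduced a sharp rigidity theorem for higher-rank lattices. We give a short, self-contained proof of his reduction in full generality. The main step is to let the Torelli group act on some explicit integer-valued class functions on $A_\Gamma$. This replaces the Lie algebra of $A_\Gamma$, the Johnson homomorphisms and conjugacy $p$-separability.

## 1. Introduction

### The theorems

Let $\Gamma$ be a finite simple graph with nonempty vertex set $V$, and let
$$A=A_\Gamma=\langle\, V \mid uv=vu \text{ for adjacent } u,v\,\rangle .$$
Write $\mathrm{lk}(v)$ for the set of neighbours of $v$, and put $\mathrm{st}(v)=\mathrm{lk}(v)\cup\{v\}$. For $D\subseteq V$, let $A_D$ be the quotient of $A$ obtained by killing the vertices outside $D$. It is the right-angled Artin group of the subgraph induced on $D$.

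The *standard automorphisms* of $A$ are:

- the symmetries of $\Gamma$;
- the inversions $v\mapsto v^{-1}$;
- the (extended) partial conjugations, which conjugate by $v$ all vertices in some union of components of $\Gamma\setminus\mathrm{st}(v)$;
- the transvections $\rho_{uv}\colon u\mapsto uv$, defined when $u\ne v$ and $\mathrm{lk}(u)\subseteq\mathrm{st}(v)$.

In the last three cases all other vertices are fixed.

Given $H\le \mathrm{Out}(A)$, write $u\preceq v$ if $u=v$, or if $\rho_{uv}$ is defined and its outer class lies in $H$. This is a preorder (see §3). Its equivalence classes will be called *vertex classes*. We use three numbers:

- $d(H)$ is the largest size of a vertex class that is a clique, or $1$ if there is none;
- $d(\Gamma)$, Wade's *SL-dimension*, is the largest number of vertices having the same star;
- $F(\Gamma)$ is the largest number of pairwise non-adjacent vertices.

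**Theorem A** (Wade [Wa, Theorem 6.3]). *Let $H\le\mathrm{Out}(A)$ be generated by outer classes of standard automorphisms, and let $m\ge d(H)$. Let $\Lambda$ be a group such that, for every finite-index subgroup $\Lambda'\le\Lambda$:*

1. *every homomorphism $\Lambda'\to \mathrm{SL}_m(\mathbb Z)$ has finite image;*
2. *for $N\le F(\Gamma)$, every homomorphism $\Lambda'\to\mathrm{Out}(F_N)$ has finite image;*
3. *$\mathrm{Hom}(\Lambda',\mathbb Z)=0$.*

*Then every homomorphism $\Lambda\to H$ has finite image.*

The group $\Lambda$ need not be finitely generated. If $H=\mathrm{Out}(A)$ and $|V|\ge2$, then $m\ge2$ or $F(\Gamma)\ge 2$, so (3) follows from (1) and (2).

**Theorem B** (Wade [Wa, Theorem 7.6]). *Let $G$ be a real semisimple Lie group (connected, as usual) with finite centre, no compact factors and $\mathrm{rank}_{\mathbb R}G\ge2$. Let $\Lambda$ be an irreducible lattice in $G$. If $\mathrm{rank}_{\mathbb R}G\ge d(\Gamma)$, then every homomorphism $\Lambda\to\mathrm{Out}(A)$ has finite image.*

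### Previous proofs

Wade proves Theorem A by induction on $|V|$ in three cases. He uses the restriction and projection homomorphisms of Charney and Vogtmann, together with their description of the kernels [CV], and he tracks $d(H)$ through these maps.

His main tool is that the *Torelli group*
$$\mathcal T=\ker\big(\mathrm{Out}(A)\to \mathrm{GL}(H_1(A))\big)$$
is residually torsion-free nilpotent [Wa, Theorem 4.9]. Toinet proved this independently [To, Theorem 7.14]. Both proofs rest on the Lie algebra of $A$ [DK], the method of Bass and Lubotzky [BL], Toinet's conjugacy $p$-separability theorem [To], and Minasyan's theorem that pointwise inner automorphisms of $A$ are inner [Mi, Proposition 6.9]. The recent pro-$p$ treatment of Fisher and Ng [FN] also uses Lie algebras, and returns to the discrete group through [To] and [Mi].

I know of two later alternatives.

- Guirardel and Sale [GS] map a finite-index subgroup of $\mathrm{Out}(A)$ to $\mathrm{Out}(A_C)$ for every vertex class $C$. For $H=\mathrm{Out}(A)$ these maps can replace the induction, but one still needs the theorem on $\mathcal T$.
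- Guirardel and Horbez [GH] give a geometric proof for lattices in products of simple groups that each have higher rank. It uses Haettel's theorem on actions on hyperbolic spaces. It does not give Theorem A or all of Theorem B.

### What is new

The theorems are Wade's. The contribution of this paper is a short proof of Theorem A that quotes no result from the literature. It has two parts.

- In §2 the Torelli group is handled using a single cyclically symmetrised coefficient of a square-zero Magnus expansion. No Lie algebra, separability theorem or normal form theorem is needed. The argument also reproves the Wade–Toinet theorem.
- In §3 the action on homology is handled for all $H$ at once, without induction on $\Gamma$. The point is that the vertices below a non-clique vertex class span an invariant free quotient of $A$.

Theorem B follows by checking hypotheses (1)–(3) for lattices (§4). For this we quote, as Wade does, Margulis superrigidity and the Bridson–Wade theorem on $\mathrm{Out}(F_N)$. We do not reprove these. We also quote Laurence's generating set for $\mathrm{Out}(A)$, but §5 shows how to avoid it.

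Several ideas are borrowed. The coefficient $e_1\cdots e_k$ in Lemma 1 is the one used by Magnus for free groups [MKS, Chapter 5]; his expansion was extended to $A$ in [Dr] and [DK]. Detecting outer automorphisms on conjugacy classes goes back to Grossman [Gr]. Filtering conjugacy classes by powers of the augmentation ideal is familiar for surfaces [KK]. The vertex-by-vertex argument in Lemmas 2 and 3 follows the pattern of [Mi, Proposition 6.9]; compare [Fe, Lemma 5.1]. Treating all vertex classes simultaneously is in the spirit of [GS].

## 2. The Torelli group

A *syllable* is a power of a vertex. For $g\in A$, let $\|g\|$ be the least $k$ such that $g$ is conjugate to a product of $k$ syllables.

Write a word $v_1\cdots v_k$ in the alphabet $V$ around a circle. A *pinch* is an arc that joins two different occurrences of one letter $x$ and contains only letters of $\mathrm{st}(x)$. If there is a pinch, then $\|v_1^{e_1}\cdots v_k^{e_k}\|<k$, because after a cyclic permutation the syllables at its ends can be brought together and merged.

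Let $I$ be the augmentation ideal of the group ring $\mathbb ZA$. Let $P_k$ be the group of additive maps $\tau\colon\mathbb ZA\to\mathbb Z$ that are constant on each conjugacy class of $A$ and vanish on $I^{k+1}$. Thus
$$0=P_{-1}\subseteq P_0\subseteq P_1\subseteq\cdots .$$
We call the elements of $\bigcup_k P_k$ *traces*. Inner automorphisms fix all traces, so $\mathrm{Out}(A)$ acts on each $P_k$ by $[\phi]\tau=\tau\circ\phi^{-1}$.

**Lemma 1.** *Let $g=v_1^{e_1}\cdots v_k^{e_k}$, where $k\ge1$, all $e_i\ne0$, and $v_1\cdots v_k$ has no pinch. Then there is $\tau\in P_k$ such that $\tau(g)\neq0$, and $\tau(h)=0$ whenever $\|h\|<k$. In particular, $\|g\|=k$.*

*Proof.* Let $W$ be the set of words obtained from $v_1\cdots v_k$ by repeatedly rotating and swapping consecutive letters that are adjacent in $\Gamma$. These moves are reversible. They preserve the existence of a pinch, since a letter swapped past an end $x$ of the arc lies in $\mathrm{lk}(x)$. So no word in $W$ has a pinch. In particular, none has two equal consecutive letters.

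Consider the ring
$$\mathcal R=\mathbb Z\langle X_v : v\in V\rangle\big/\big(X_v^2 \text{ for all } v,\ \ X_uX_v-X_vX_u \text{ for adjacent } u,v\big).$$
Define an additive map $t$ from the free ring to $\mathbb Z$ by sending the monomial $X_{u_1}\cdots X_{u_l}$ to $1$ if $u_1\cdots u_l\in W$, and to $0$ otherwise. The set $W$ is closed under swaps and contains no word with two equal consecutive letters, so $t$ descends to $\mathcal R$. It is closed under rotation, so $t(ab)=t(ba)$ for all $a,b\in\mathcal R$.

There is a ring homomorphism $\mu\colon\mathbb ZA\to\mathcal R$ with
$$\mu(v^e)=1+eX_v\qquad(v\in V,\ e\in\mathbb Z).$$
Put $\tau=t\circ\mu$. It is constant on conjugacy classes. Elements of $\mu(I^{k+1})$ are combinations of monomials of length greater than $k$, so $\tau\in P_k$.

A product of fewer than $k$ syllables expands into monomials of length less than $k$, so $\tau$ vanishes on it and on its conjugates. The only term of length $k$ in the expansion of $\mu(g)$ is $e_1\cdots e_kX_{v_1}\cdots X_{v_k}$. Hence $\tau(g)=e_1\cdots e_k\ne0$. ∎

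**Lemma 2.** *Let $u\ne v$ be vertices and let $y$ be a conjugate of $v$. Write $y=gvg^{-1}$ with $g=x_1^{e_1}\cdots x_r^{e_r}$ and $x_i\in V$, where $r$ is least among all such expressions for $y$. If $\|uy\|\le2$, then $g$ commutes with $u$.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. If $r\ge1$, then $ugvg^{-1}$ is a product of $2r+2>2$ syllables with nonzero exponents. By Lemma 1, the circular word
$$u\,x_1\cdots x_r\,v\,x_r\cdots x_1$$
has a pinch. Call the two displayed occurrences of $u$ and $v$ the *poles*. Since $u\ne v$, some end of the pinch is not a pole, so it is one of the letters $x_i$. Follow the arc from this end until it first reaches a pole or its other end.

- If it reaches the other end without meeting a pole, two syllables of $g$ can be merged. This contradicts minimality.
- If it reaches the pole $v$, then $x_i$ commutes with $x_{i+1},\dots,x_r$ and $v$. Deleting $x_i^{e_i}$ from $g$ does not change $y$, which again contradicts minimality.

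So it reaches the pole $u$, and $s=x_i^{e_i}$ commutes with $x_1,\dots,x_{i-1}$ and $u$. Thus $g=sg'$, where $g'$ is the product of the other $r-1$ syllables.

Put $y'=g'vg'^{-1}=s^{-1}ys$. This expression for $y'$ is minimal, since a shorter one would give a shorter one for $y$. Also $uy'=s^{-1}(uy)s$, so $\|uy'\|\le 2$. By induction $g'$ commutes with $u$, and hence so does $g$. ∎

**Lemma 3.** *If $\phi\in\mathrm{Aut}(A)$ acts trivially on $H_1(A)$ and fixes every trace, then $\phi$ is inner.*

*Proof.* First, $\|\phi(g)\|\le\|g\|$ for all $g\in A$. Suppose instead that $k=\|\phi(g)\|>\|g\|$. A $k$-syllable expression for a conjugate of $\phi(g)$ has no pinch and no zero exponent. Lemma 1 then gives a trace with $\tau(\phi(g))\ne0=\tau(g)$, a contradiction.

In particular, for each vertex $v$, the element $\phi(v)$ is conjugate to a syllable. Since $\phi$ acts trivially on $H_1(A)=\mathbb Z^V$, that syllable is $v$.

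Suppose $\phi$ fixes every vertex in a set $U\subsetneq V$, initially empty. Choose $v\notin U$ and write $\phi(v)=gvg^{-1}$ minimally, as in Lemma 2. For every $u\in U$,
$$\|u\,\phi(v)\|=\|\phi(uv)\|\le2,$$
so $g$ commutes with $u$. The automorphism $x\mapsto g^{-1}\phi(x)g$ therefore fixes every vertex in $U\cup\{v\}$, and it satisfies the same hypotheses as $\phi$. Repeating this step, we reach the identity. ∎

The next observation will be used twice.

**Lemma 4.** *Suppose $\mathrm{Hom}(\Lambda,\mathbb Z)=0$. Let $0=M_{-1}\subseteq M_0\subseteq M_1\subseteq\cdots$ be additive groups of integer-valued functions on a set. Suppose $\Lambda$ acts on $\bigcup_k M_k$ by automorphisms, with $\lambda p-p\in M_{k-1}$ for all $\lambda\in\Lambda$ and $p\in M_k$. Then the action is trivial.*

*Proof.* Suppose $\Lambda$ acts trivially on $M_{k-1}$, and let $p\in M_k$. Then $\lambda\mapsto\lambda p-p$ is a homomorphism. Evaluating it at any point of the set gives a homomorphism $\Lambda\to\mathbb Z$, which must be zero. So $\Lambda$ acts trivially on $M_k$. ∎

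**Proposition 5.** *If $\mathrm{Hom}(\Lambda,\mathbb Z)=0$, then every homomorphism $\Lambda\to\mathcal T$ is trivial.*

*Proof.* Let $[\phi]\in\mathcal T$. Then $\phi$ acts trivially on $\mathbb ZA/I$ and on $I/I^2\cong H_1(A)$. Hence
$$\phi(a_1\cdots a_k)\equiv a_1\cdots a_k \pmod{I^{k+1}}\qquad\text{for } a_1,\dots,a_k\in I.$$
So for $\tau\in P_k$, the trace $\tau\circ\phi-\tau$ vanishes on $I^k$ and lies in $P_{k-1}$. Regard traces as functions on $A$. By Lemma 4, $\Lambda$ fixes every trace. By Lemma 3, its image in $\mathcal T$ is trivial. ∎

**Remark.** This also proves the Wade–Toinet theorem. Each $P_k$ is free abelian of finite rank, because the additive group of $\mathbb ZA/I^{k+1}$ is finitely generated. We have just seen that $\mathcal T$ acts on $P_k\otimes\mathbb Q$ by unitriangular matrices. By Lemma 3, the kernels of these actions intersect trivially. So $\mathcal T$ is residually torsion-free nilpotent.

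## 3. Proof of Theorem A

For completeness, we first check that $\preceq$ is transitive. Let $u\preceq v\preceq w$ be distinct vertices. Then $\mathrm{lk}(u)\setminus\{v\}\subseteq\mathrm{lk}(v)\subseteq\mathrm{st}(w)$. If $v\in\mathrm{lk}(u)$, then $u\in\mathrm{lk}(v)\subseteq\mathrm{st}(w)$, so $w\in\mathrm{lk}(u)\subseteq\mathrm{st}(v)$, and so $v\in\mathrm{st}(w)$. Thus $\rho_{uw}$ is defined. It equals $\rho_{vw}^{-1}\rho_{uv}^{-1}\rho_{vw}\rho_{uv}$, so $u\preceq w$.

For a vertex class $C$, put
$$D(C)=\{u\in V: u\preceq c \text{ for all } c\in C\}.$$

**Lemma 6.** *If $C$ is not a clique, then no two vertices of $D(C)$ are adjacent. Hence $A_{D(C)}$ is free of rank at most $F(\Gamma)$.*

*Proof.* Choose distinct non-adjacent $a,b\in C$. Every $u\in D(C)$ satisfies
$$\mathrm{lk}(u)\subseteq\mathrm{st}(a)\cap\mathrm{st}(b)\subseteq\mathrm{lk}(a).$$
If $u,w\in D(C)$ were adjacent, then $w\in\mathrm{lk}(u)\subseteq\mathrm{lk}(a)$. This would give $a\in\mathrm{lk}(w)\subseteq\mathrm{lk}(a)$, which is absurd. ∎

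**Lemma 7.** *The group $H$ of Theorem A has a finite-index subgroup $H_0$ such that:*

*(a) on $H_1(A)=\mathbb Z^V$, it sends each vertex $u$ into the span of $\{v:u\preceq v\}$;*

*(b) for each vertex class $C$ that is not a clique, it preserves the kernel of $A\to A_{D(C)}$.*

*Proof.* Let $H_0$ be generated by all outer classes of inversions, partial conjugations and transvections that lie in $H$. The graph symmetries in $H$ form a finite group $\Sigma$, which permutes these generators by conjugation. So $H=H_0\Sigma$, and $H_0$ has finite index.

Each of these generators, and its inverse, sends each vertex $u$ either to a conjugate of $u^{\pm1}$ or to $uv^{\pm1}$ with $u\preceq v$. This gives (a). It also gives (b), because $u\notin D(C)$ and $u\preceq v$ imply $v\notin D(C)$. ∎

*Proof of Theorem A.* Let $f\colon\Lambda\to H$ be a homomorphism. The hypotheses pass to finite-index subgroups, so we may assume $f(\Lambda)\le H_0$.

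Order the vertex classes compatibly with $\preceq$. By (a), $\Lambda$ acts on $\mathbb Z^V$ by block triangular matrices, with one diagonal block
$$\beta_C\colon\Lambda\to\mathrm{GL}(\mathbb Z^C)$$
for each vertex class $C$. We claim that each $\beta_C$ has finite image.

If $C$ is a clique, then $|C|\le m$. A subgroup of index at most $2$ in $\Lambda$ is mapped by $\beta_C$ into $\mathrm{SL}_{|C|}(\mathbb Z)\le\mathrm{SL}_m(\mathbb Z)$, so (1) applies.

If $C$ is not a clique, (b) gives a homomorphism $\Lambda\to\mathrm{Out}(A_{D(C)})$. Its image is finite by Lemma 6 and (2). The block $\beta_C$ is a submatrix of the resulting action on $H_1(A_{D(C)})=\mathbb Z^{D(C)}$, so it also has finite image.

Thus $\Lambda'=\bigcap_C\ker\beta_C$ has finite index in $\Lambda$, and it acts on $\mathbb Z^V$ by unitriangular matrices. By (3) and Lemma 4, this action is trivial, so $f(\Lambda')\le\mathcal T$. By Proposition 5, $f(\Lambda')$ is trivial. ∎

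## 4. Proof of Theorem B

Let $G$ and $\Lambda$ be as in Theorem B. We use the following published results.

- **Laurence** [La]. The standard automorphisms generate $\mathrm{Aut}(A)$.
- **Bridson–Wade** [BW, Corollary B]. For every $N$, every homomorphism $\Lambda\to\mathrm{Out}(F_N)$ has finite image.
- **Margulis** [Ma, Chapter IX, 6.15–6.17]. The Zariski closure of the image of a finite-dimensional real representation of $\Lambda$ is semisimple. If $\mathbf L$ is a connected adjoint semisimple real algebraic group without compact factors, then every homomorphism $\Lambda\to\mathbf L(\mathbb R)$ with Zariski dense image extends to a continuous homomorphism $G\to\mathbf L(\mathbb R)$.

By Laurence's theorem we may take $H=\mathrm{Out}(A)$ in Theorem A. Adjacent equivalent vertices have the same star, so we may take $m=d(\Gamma)$.

Finite-index subgroups of $\Lambda$ are again irreducible lattices, so it suffices to check (1)–(3) for $\Lambda$ itself. Condition (2) is the Bridson–Wade theorem. Condition (3) follows from the same theorem, since $\mathbb Z$ embeds in $\mathrm{Out}(F_2)$.

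Condition (1) is a standard consequence of superrigidity, and we include the argument. Let $f\colon\Lambda\to\mathrm{SL}_m(\mathbb Z)$ be a homomorphism. After passing to a finite-index subgroup, the Zariski closure $\mathbf M$ of $f(\Lambda)$ is connected and semisimple. Let $\mathbf L$ be the quotient of $\mathbf M$ by its centre and its compact factors. The projection $p\colon\mathbf M(\mathbb R)\to\mathbf L(\mathbb R)$ is proper, so $pf(\Lambda)$ is discrete. By superrigidity, $pf$ extends to a continuous homomorphism $\pi\colon G\to\mathbf L(\mathbb R)$.

Since
$$\mathrm{rank}_{\mathbb R}\mathbf L\le m-1<\mathrm{rank}_{\mathbb R}G,$$
the derivative of $\pi$ is not injective. So $\pi$ kills a simple factor $G_1$ of $G$. By irreducibility, $\Lambda G_1$ is dense in $G$. The discrete group $\pi(\Lambda)$ is therefore dense in the connected group $\pi(G)$, so both are trivial. Hence $f(\Lambda)$ is a discrete subgroup of the compact group $\ker p$, and is finite.

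Theorem A now gives Theorem B. ∎

## 5. Avoiding Laurence's theorem

The proofs above are complete. We add that Theorem B does not need a generating set for $\mathrm{Out}(A)$. Generation by standard automorphisms was used only in Lemma 7, so it suffices to prove that lemma directly for $H=\mathrm{Out}(A)$. In this case $u\preceq v$ means $\mathrm{lk}(u)\subseteq\mathrm{st}(v)$.

*Part (a).* Let $E\subseteq\bigwedge^2\mathbb R^V$ be spanned by the elements $u\wedge w$ with $u,w$ adjacent. It is the kernel of the natural map
$$\textstyle\bigwedge^2\big((I/I^2)\otimes\mathbb R\big)\to (I^2/I^3)\otimes\mathbb R,\qquad a\wedge b\mapsto ab-ba.$$
Indeed, adjacent pairs map to zero, while the elements $X_uX_w-X_wX_u$ for non-adjacent pairs $\{u,w\}$ are linearly independent in $\mathcal R\otimes\mathbb R$. So $\mathrm{Out}(A)$ preserves $E$.

The stabiliser $Q$ of $E$ in $\mathrm{GL}(\mathbb R^V)$ is algebraic, so it has finitely many components. Let $H_0\le\mathrm{Out}(A)$ be the preimage of its identity component.

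Let $Y$ lie in the Lie algebra of $Q$, and suppose $u\not\preceq v$. Choose $w\in\mathrm{lk}(u)\setminus\mathrm{st}(v)$. The coefficient of $v$ in $Yu$ equals the coefficient of $v\wedge w$ in $Yu\wedge w+u\wedge Yw\in E$, so it is zero. Exponentiating gives (a).

*Part (b).* Let $a,b\in C$ be distinct and non-adjacent. Put $D=D(C)$ and $L=\mathrm{lk}(a)=\mathrm{lk}(b)$. By Lemma 6 and its proof, the vertices of $D$ are isolated vertices of $\Gamma\setminus L$. Conversely, every isolated vertex $u$ of $\Gamma\setminus L$ satisfies $u\preceq a$. So
$$A_{V\setminus L}=A_D*B,$$
where $A_D$ is free and $B$ is defined by a graph without isolated vertices.

The centraliser of a nontrivial element has nontrivial centre, so it is freely indecomposable. By the Kurosh subgroup theorem, such a centraliser in $A_D*B$ is cyclic or lies in a conjugate of $B$.

Let $[\phi]\in H_0$, and let $q\colon A\to A_D*B$ be the quotient map. For $w\in L$, the centraliser of $q\phi(w)$ contains $q\phi(a)$ and $q\phi(b)$. By (a), these two elements have linearly independent images in $\mathbb Z^D$. So this centraliser is not cyclic and lies in no conjugate of $B$. Hence $q\phi(w)=1$. The same holds for $\phi^{-1}$, so $\phi$ induces an automorphism of $A_D*B$.

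Every vertex generator of $B$ has non-cyclic centraliser, so this automorphism and its inverse send it into a conjugate of $B$. Thus $\phi$ preserves the kernel of $A\to A_D$. ∎
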